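\documentclass{elsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\hm}[1]{\mathbf{\hat{#1}}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\begin{document}

\begin{frontmatter}
\title{On the complete linear system for maximal supergravity in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Lax representation for the maximal ($N=16$) supergravity in two
dimensions whose self-consistency conditions include the Dirac equation of the
128 fermions with its cubic term. It has only first order poles in the constant
spectral parameter. Belinski found systems with such properties for the $N=1$
and $N=2$ models. We show that his superspace cannot serve the maximal theory
in the same way, and we replace it by one with $16+16$ odd coordinates.

Every solution of the new self-consistency conditions gives a solution of the
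matter equations, and every solution of the matter equations arises in this
way. The proof also produces any solution with fermions from the wave function
of its bosonic part by finitely many quadratures.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The reduction to two dimensions of the $N=16$ supergravity of N. Marcus and
J. Schwarz \cite{MS} was shown to be integrable by H. Nicolai \cite{N1}. Its
propagating fields are a frame $\m V\in E_{8(+8)}$, defined up to local
$SO(16)$ rotations, and fermions $\chi_\pm$. The scalars belong to the Weyl
representation $128_s$ of $SO(16)$ and the fermions to the opposite one,
$128_c$. In the superconformal gauge with vanishing dilatino the matter
decouples from the conformal factor and the gravitino. In light-like
coordinates $y^\pm$ the dilaton is $\alpha=a(y^+)+b(y^-)$, and the matter
equations are\footnote{%
Matrices are written in bold and functions of the spectral parameter carry a
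hat. A comma denotes differentiation with respect to $y^\pm$. The generators
$\m X^{IJ},\m Y^A$ of $E_{8(+8)}$ are taken in the $248$-dimensional
representation, and $\m X^{IJ}$ acts on spinors as $\frac12\Gamma^{IJ}$. The
Appendix gives the conventions and the covariant form of
(\ref{bos})-(\ref{dir}).}
\begin{equation}
(\alpha\m P_+)_{,-}+(\alpha\m P_-)_{,+}
+\alpha[\m Q_--2\m N_-,\m P_+]+\alpha[\m Q_+-2\m N_+,\m P_-]=0,
\label{bos}
\end{equation}
\begin{equation}
(\sqrt\alpha\,\chi_\pm)_{,\mp}+(\m Q_\mp-\m N_\mp)\sqrt\alpha\,\chi_\pm=0.
\label{dir}
\end{equation}
Here $\m V^{-1}\m V_{,\pm}=\m Q_\pm+\m P_\pm$, with $\m Q_\pm$ spanned by the
$\m X^{IJ}$ and $\m P_\pm$ by the $\m Y^A$, and
\begin{equation}
\m N_\pm=\m N(\chi_\pm),\qquad
\m N(\chi)=\tfrac18(\chi\Gamma^{IJ}\chi)\,\m X^{IJ}.
\label{N}
\end{equation}

The linear system of \cite{N1}, its extensions including the gravitino
\cite{NW,NS1} and the $N=2$ system of \cite{Pe} are all even in the fermions.
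V. Belinski \cite{B1,B2} stressed that such a system cannot yield the odd
equation (\ref{dir}), and also that it has poles of higher order than in pure
gravity. He removed both defects with a superspace having two odd coordinates.
This was done first for $N=2$ \cite{B1}, where the passage to other $N$ was
expected to be routine. In \cite{B2} the group $E_{8(+8)}$ was reached, but only
for the $N=1$ theory of H. Nishino and S. Rajpoot \cite{NR}, in which scalars
and fermions have the same chirality. That theory is not a truncation of the
maximal one.

In this letter we treat the maximal theory itself. All fields are smooth on a
coordinate rectangle containing the origin and take values in a finitely
generated real Grassmann algebra. The numerical part of a field is called its
body. We assume that the body of $\alpha$ is positive and that the bodies of
$\alpha_{,\pm}$ have no zeros, as the gauge with vanishing dilatino requires. We
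introduce a linear system (\ref{lax}) on a superspace with $16+16$ odd
coordinates and prove the following.

a) \textit{Its self-consistency conditions imply both (\ref{bos}) and
(\ref{dir}), on the two-dimensional surface where the dilatino vanishes.}

b) \textit{Every solution of (\ref{bos})-(\ref{dir}) is obtained in this way.
Moreover, it can be constructed from its characteristic data and the wave
function of its body by finitely many quadratures.}

c) \textit{The system is gauge equivalent to a $248\times248$ system with only
first order poles in the constant spectral parameter.}

We also show why the construction of \cite{B1,B2} cannot be carried over
directly. As in those papers, completeness refers to the matter equations. The
separate equations for the conformal factor and the gravitino are not part of
our claims.

Several ingredients come from earlier work. Our odd connection is modelled on
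the supersymmetry variation of the wave function \cite{NW,NS1}. It was found in
\cite{NS2,Pa} that the fermions transform under the hidden symmetry through its
expansion at the two branch points of the spectral parameter, and that
(\ref{dir}) is covariant under this action. Superspace descriptions of the
maximal theory are given in \cite{BHS,GH}. The factorization in section 4
follows the treatment of colliding waves \cite{HE,AG} and of harmonic and $N=1$
superharmonic maps \cite{DPW,Kh}. To our knowledge, a flat superspace
connection with spectral parameter, equivalent to (\ref{bos})-(\ref{dir}) in the
sense of a) and b), has not been given before.

\section{The linear systems which are even in the fermions}

Let $w$ be the constant spectral parameter and put
\begin{equation}
u^2=\frac{w+b}{w-a},\qquad u^2-1=\frac{\alpha}{w-a},\qquad
u^{-2}-1=-\frac{\alpha}{w+b}.
\label{u}
\end{equation}
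The parameter $s$ of \cite{BZ,B2} is given by $u=(\alpha-s)/(\alpha+s)$. From
(\ref{u}),
\begin{equation}
(u^{\pm1})_{,\pm}=\tfrac12u^{\pm1}(u^{\pm2}-1)\,\alpha_{,\pm}/\alpha.
\label{du}
\end{equation}
Nicolai's pair is
\begin{equation}
\hm V^{-1}\hm V_{,\pm}=\m C_\pm+u^{\pm1}\m P_\pm+u^{\pm2}\m N_\pm,\qquad
\m C_\pm=\m Q_\pm-\m N_\pm,
\label{nic}
\end{equation}
with $\m V=\hm V|_{u=1}$. The coefficients of $u^{\pm2}$ and $u^{\pm1}$ in its
curvature give
\begin{gather}
(\alpha\m N_\pm)_{,\mp}+[\m C_\mp,\alpha\m N_\pm]=0,\label{c2}\\
\m P_{\pm,\mp}+[\m Q_\mp,\m P_\pm]
+\frac{\alpha_{,+}\m P_-+\alpha_{,-}\m P_+}{2\alpha}
=[\m N_+,\m P_-]+[\m N_-,\m P_+].\label{c1}
\end{gather}
The remaining coefficient then equals the curvature at $u=1$, which vanishes
identically. The sum of the two equations (\ref{c1}) is (\ref{bos}), and their
difference is a Maurer-Cartan identity. Equation (\ref{c2}) follows from
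(\ref{dir}) but does not imply it.

The second order poles are the easier defect to remove. Let $\m\Pi$ be the
projector of the $248$-dimensional space onto the span of the $\m Y^A$, and let
$u^{\m\Pi}=\m I-\m\Pi+u\m\Pi$. The $\m X^{IJ}$ commute with $\m\Pi$, while any
combination $\m Y$ of the $\m Y^A$ exchanges its two eigenspaces. Hence
\begin{equation}
\m Y=\m\Pi\m Y+\m Y\m\Pi,\qquad
u^{-\m\Pi}\,\m Y\,u^{\m\Pi}=u^{-1}\m\Pi\m Y+u\m Y\m\Pi.
\label{Pi}
\end{equation}
For $\hm\Psi=\hm Vu^{\m\Pi}$ the pair (\ref{nic}) becomes
\begin{equation}
\begin{split}
\hm\Psi^{-1}\hm\Psi_{,+}&=\m V^{-1}\m V_{,+}
+\frac{\alpha\m P_+\m\Pi+\alpha\m N_++\frac12\alpha_{,+}\m\Pi}{w-a},\\
\hm\Psi^{-1}\hm\Psi_{,-}&=\m V^{-1}\m V_{,-}
-\frac{\alpha\m\Pi\m P_-+\alpha\m N_--\frac12\alpha_{,-}\m\Pi}{w+b}.
\end{split}
\label{simple0}
\end{equation}
This is the usual untwisting of a twisted loop algebra. It gives the pole
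structure known for the Ernst equations \cite{HE,AG}.

Incompleteness is more serious. Consider any linear system for a wave function
in a finite-dimensional representation of $E_8$, on space-time or on a
superspace with fewer than $16$ odd coordinates of each chirality. Suppose that,
in components, its coefficients are built from $\alpha,\m V,\chi_\pm$ and their
derivatives. Suppose also that it is covariant under constant $Spin(16)$
rotations of the frame, acting linearly on each set of odd coordinates.
\textit{If such a system is self-consistent on a bosonic solution, then its
self-consistency conditions cannot imply (\ref{dir}).}

To see this, take the central element of $Spin(16)$ which is $+1$ on $128_s$ and
$-1$ on $128_c$. It acts trivially on the Lie algebra of $E_8$. Since $E_8$ has
no centre, it acts trivially in every representation of $E_8$. It also fixes the
odd coordinates, because the smallest nontrivial representation of $Spin(16)$ has
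dimension $16$. The coefficients of the system are therefore invariant under
$\chi_\pm\to-\chi_\pm$. Now add to the bosonic solution the fermions
$\chi_\pm=\varepsilon c_\pm(y)$, with one odd constant $\varepsilon$ and
arbitrary numerical spinors $c_\pm$. The coefficients do not change, so the
system remains self-consistent, while (\ref{dir}) fails for general $c_\pm$.

The theory of \cite{NR} escapes this argument because its fermions lie in
$128_s$. For the maximal theory the argument suggests giving the odd directions
a vector index of $SO(16)$.

\section{The linear system in the extended superspace}

We use the coordinates $z_\pm=(x^\pm,\theta_\pm^I)$, $I=1,\dots,16$, and the
operators
\begin{equation}
D^I_\pm=\frac{\partial}{\partial\theta^I_\pm}+\theta^I_\pm\partial_\pm,\qquad
\partial_\pm=\frac{\partial}{\partial x^\pm}.
\end{equation}
It is convenient to contract the index with an arbitrary constant real vector
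$e$. Thus $D_\pm=e^ID_\pm^I$ and $D_\pm^2=e^2\partial_\pm$. We also write
\begin{equation}
\Gamma_v=v^I\Gamma^I,\qquad \m X(v,v')=v^Iv'^J\m X^{IJ},\qquad
\m Y(p)=p^A\m Y^A.
\end{equation}

The dilaton is now a superfield $\alpha=a(z_+)+b(z_-)$, with the same
assumptions on the bodies of $\alpha$ and $\partial_\pm\alpha$, and $u$ is still
defined by (\ref{u}). The dilatino is $\lambda^I_\pm=D^I_\pm\alpha/\alpha$.
Equation (\ref{du}) holds with $D_\pm$ in place of the ordinary derivatives.
The other potentials are two odd superfields $\Omega_\pm$ in $128_c$ and two
even superfields $\m h_\pm$ with values in $Spin(16)$. No constraints are
imposed on them in advance. The linear system is
\begin{equation}
\hm V^{-1}D_\pm\hm V=\hm A_\pm\equiv
\m h_\mp^{-1}D_\pm\m h_\mp+u^{\pm1}\bxi_\pm+u^{\pm2}\bmu_\pm,
\label{lax}
\end{equation}
\begin{equation}
\bxi_\pm=\m h_\pm^{-1}\,\m Y(\Gamma_e\Omega_\pm)\,\m h_\pm,\qquad
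\bmu_\pm=\m h_\pm^{-1}\,\m X(\lambda_\pm,e)\,\m h_\pm.
\label{ximu}
\end{equation}
The local $SO(16)$ acts by $\hm V\to\hm V\m k$, $\m h_\pm\to\m h_\pm\m k$. The
frames $\m h_\pm$ tie the index of $\theta_\pm^I$ to this group. The system is
symmetric under the exchange of $+$ with $-$ and of $a$ with $b$, together with
$w\to-w$, $u\to1/u$. Each calculation therefore needs to be made for one sign
only.

Statement c) follows from (\ref{u}) and (\ref{Pi}). For
$\hm\Psi=\hm Vu^{\m\Pi}$ the system (\ref{lax}) reads
\begin{equation}
\begin{split}
\hm\Psi^{-1}D_+\hm\Psi&=\m B_+
+\frac{\alpha\bxi_+\m\Pi+\alpha\bmu_++\frac12(D_+\alpha)\m\Pi}{w-a},\\
\hm\Psi^{-1}D_-\hm\Psi&=\m B_-
-\frac{\alpha\m\Pi\bxi_-+\alpha\bmu_--\frac12(D_-\alpha)\m\Pi}{w+b},
\end{split}
\label{simple}
\end{equation}
where $\m B_\pm=\hm A_\pm|_{u=1}$. The positions of the two poles are
superfields. The matrix $\hm\Psi$ does not lie in $E_8$, so we calculate with
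the equivalent form (\ref{lax}).

The self-consistency conditions are
\begin{gather}
D_\pm\hm A_\pm+\hm A_\pm^2=e^2\,\hm L_\pm,\label{s1}\\
D_+\hm A_-+D_-\hm A_++\{\hm A_+,\hm A_-\}=0,\label{s2}
\end{gather}
to be satisfied identically in $u$. In (\ref{s1}) the matrices $\hm L_\pm$ must
not depend on $e$, and then $\hm L_\pm=\hm V^{-1}\partial_\pm\hm V$. In
(\ref{s2}) independent vectors $e$ and $e'$ are used for the two signs. The
conditions involving $\partial_\pm$ follow from these, since $\partial_\pm$ are
squares of the odd operators.

To expand them we choose the gauge $\m h_+=\m I$ and drop the subscript $+$ on
$D,\bxi,\bmu,\lambda,\Omega$. We put $\lambda_e=e^I\lambda^I$ and
$n^{IJ}(\Omega)=\frac12\Omega\Gamma^{IJ}\Omega$. Three identities, derived in
the Appendix, are needed:
\begin{gather}
\bmu^2+\lambda_e\bmu=-\tfrac12e^2\,\m X(\lambda,\lambda),\label{I1}\\
[\bmu,\m Y(p)\}=\tfrac12\m Y(\lambda_ep-\Gamma_e\Gamma_\lambda p)
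=\tfrac12\m Y(\Gamma_\lambda\Gamma_ep-\lambda_ep),\label{I2}\\
\bxi^2=e^2\,\m N(\Omega)+\m X(e,ne).\label{I3}
\end{gather}
In (\ref{I2}) the bracket is a commutator for even $p$ and an anticommutator for
odd $p$.

Since $Du=\frac12(u^3-u)\lambda_e$, the coefficient of $u^4$ on the left of
(\ref{s1}) is $\bmu^2+\lambda_e\bmu$, and that of $u^3$ is
$\{\bmu,\bxi\}+\frac12\lambda_e\bxi$. By (\ref{I1}) and (\ref{I2}) both are
automatically proportional to $e^2$. With
$\nabla=D+\{\m h_-^{-1}D\m h_-,\,\cdot\,\}$ the whole expression is\footnote{%
As a check, put $\lambda_\pm=\sqrt{2i}\,\psi_{2\pm}$ and
$\Omega_\pm=\mp\sqrt{2i}\,\chi_\pm$ in the notation of \cite{NS2}. The last two
terms of (\ref{exp}) and the current $\m N(\Omega)$ then reproduce the leading
$\psi_2\chi$, $\psi_2\psi_2$ and $\chi\chi$ terms of the connection (2.19) of
that paper.}
\begin{equation}
\begin{split}
D\hm A_++\hm A_+^2={}&e^2\,\m h_-^{-1}\partial_+\m h_-
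+u\left(\nabla\bxi-\tfrac12\lambda_e\bxi\right)
+u^2\left(\nabla\bmu-\lambda_e\bmu+\bxi^2\right)\\
&+\tfrac12e^2u^3\,\m Y(\Gamma_\lambda\Omega)
-\tfrac12e^2u^4\,\m X(\lambda,\lambda).
\end{split}
\label{exp}
\end{equation}

In the same gauge $\hm A_-=u^{-1}\m Y(p)+u^{-2}\bmu_-$, where
$\m Y(p)=\bxi_-$. The coefficient of $u$ in (\ref{s2}) is
\begin{equation*}
D_-\bxi+\frac{D_-\alpha}{2\alpha}\,\bxi-\tfrac12\lambda_e\m Y(p)
+\{\bmu,\m Y(p)\}.
\end{equation*}
By (\ref{I2}) the terms with $\lambda_e$ cancel and the invertible matrix
$\Gamma_e$ factors out. We obtain
\begin{equation}
D_-(\sqrt\alpha\,\Omega_+)=\tfrac12\sqrt\alpha\;\Gamma_{\lambda_+}p.
\label{sdir}
\end{equation}
This condition is odd in the fermions, and it will give the Dirac equation.

Now let $\Sigma$ be the surface $\lambda_+=\lambda_-=0$. The body of the matrix
$\partial(D_+^Ia)/\partial\theta_+^J$ is a nonzero multiple of unity plus a real
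antisymmetric matrix, so it is invertible. The equations $D_+^Ia=0$ therefore
define a curve $x^+=x(y^+)$, $\theta_+=\vartheta(y^+)$. The same holds for $b$,
and $\Sigma$ is the product of the two curves. It is our space-time. The tangent
to the first curve is
\begin{equation}
\frac{d}{dy^+}=f_+\partial_++\vartheta'^ID^I_+,\qquad
f_+=x'-\vartheta'^I\vartheta^I,
\label{tan}
\end{equation}
where a prime means $d/dy^+$ and the orientation is chosen so that $f_+$ has
positive body. The physical fields on $\Sigma$ are
\begin{equation}
\m V=\hm V|_{u=1},\qquad \chi_\pm=\sqrt{f_\pm}\;\m h_\pm^{-1}\Omega_\pm.
\label{phys}
\end{equation}

On $\Sigma$ we have $\bmu=0$, and the last two terms of (\ref{exp}) vanish. By
(\ref{I3}) the coefficient of $u^2$ there is
\begin{equation}
e^2\,\m N(\Omega)+\m X(e,Me),\qquad M^{IJ}=n^{IJ}-D^J\lambda^I.
\label{M}
\end{equation}
Condition (\ref{s1}) requires $e\wedge Me=e^2R$ with a two-form $R$ independent
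of $e$. Taking the wedge product with $e$ gives $e\wedge R=0$ for all $e$, so
$R=0$. The coefficient of $u^2$ in $\hm L_+$ is thus exactly
$\m N(\Omega)$.\footnote{%
It also follows that $M$ is a multiple of unity, so the antisymmetric part of
$D^ID^J\alpha$ equals $-\alpha n^{IJ}$ on $\Sigma$. A dilaton independent of the
odd coordinates, as used in \cite{B1,B2}, would force the fermionic current to
vanish.}
Using (\ref{tan}) and returning to a general gauge, we find on $\Sigma$
\begin{equation}
\hm V^{-1}\hm V_{,\pm}=\m h_\mp^{-1}\m h_{\mp,\pm}+u^{\pm1}\m P_\pm
+u^{\pm2}\m N(\chi_\pm),
\label{res}
\end{equation}
with $\m P_\pm$ in the span of the $\m Y^A$. This is the pair (\ref{nic}), so
(\ref{bos}) holds, and
\begin{equation}
\m h_\mp^{-1}\m h_{\mp,\pm}=\m Q_\pm-\m N_\pm.
\label{hC}
\end{equation}

Finally, the equation $\lambda_+=0$ restricts only $z_+$. Hence (\ref{sdir})
shows that, for $z_+$ on the first curve, $\sqrt\alpha\,\Omega_+$ is annihilated
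by all $D^I_-$ and does not depend on $z_-$. By (\ref{phys}) this gives
$(\sqrt\alpha\,\m h_+\chi_+)_{,-}=0$. Together with (\ref{hC}) this is
(\ref{dir}), including the cubic term. The other sign follows by symmetry, and
a) is proved.

\section{Construction of the solutions}

A superfield here has $2^{32}$ components, so one must check that
(\ref{s1})-(\ref{s2}) put no further restrictions on the physical fields. Take
any solution of (\ref{bos})-(\ref{dir}). Choose the gauge in which $\m C_+=0$ on
the axis $y^-=0$ and $\m C_-=0$ on the axis $y^+=0$, and use the rigid $E_8$
symmetry to set $\m V=\m I$ at the origin. We first extend the data on each axis
to superspace and then join the two extensions.

\textit{The data on one axis.} We solve (\ref{s1}) at $z_-=0$ with
$\m h_\pm=\m I$. Quantities at $z_-=0$ carry the index $0$. Put
$r=-1/\alpha_0$ and $\Omega_0=\sqrt{\alpha_0}\,\nu$, and write $\partial$ for
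$\partial_+$ and $n$ for $n(\nu)$. The coefficients of $u_0$ and $u_0^2$ in
(\ref{exp}) become
\begin{equation*}
\sqrt{\alpha_0}\,\m Y(\Gamma_eD\nu),\qquad
\alpha_0\left[\m X(D\ell,e)+e^2\m N(\nu)+\m X(e,ne)\right],
\end{equation*}
where $\ell^I=D^Ir$. Both are proportional to $e^2$ if there is an even
superfield $\phi$ in $128_s$ such that
\begin{equation}
D^I\phi=\Gamma^I\nu,\qquad D^I\nu=\Gamma^I\partial\phi,\qquad
D^ID^Jr=\delta^{IJ}\partial r-n^{IJ}.
\label{free}
\end{equation}

To solve (\ref{free}), take arbitrary functions $\phi(x),\nu(x)$, and let
$r,\ell^I,t$ obey
\begin{equation}
\partial r=t,\qquad \partial\ell^J=-\partial\phi\,\Gamma^J\nu,\qquad
\partial t=\nu\,\partial\nu-(\partial\phi)^2.
\label{ode}
\end{equation}
On polynomials in $r,\ell,t$, in $\phi,\nu$ and in the derivatives of
$\phi,\nu$, define odd derivations by
\begin{equation}
\begin{gathered}
S^I\phi=\Gamma^I\nu,\qquad S^I\nu=\Gamma^I\partial\phi,\qquad S^Ir=\ell^I,\\
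S^I\ell^J=\delta^{IJ}t-n^{IJ},\qquad S^It=-\partial\phi\,\Gamma^I\nu,
\end{gathered}
\label{S}
\end{equation}
letting them commute with $\partial$ on $\phi$ and $\nu$. Then $S=e^IS^I$
satisfies $S^2=e^2\partial$. This is immediate for $\phi,\nu,r$. For $t$ and
$\ell^J$ it follows from
\begin{equation*}
S(\partial\phi\,\Gamma_e\nu)=e^2\left[(\partial\phi)^2-\nu\,\partial\nu\right],
\qquad
e^ISn^{IJ}=e^2\,\partial\phi\,\Gamma^J\nu-e^J\,\partial\phi\,\Gamma_e\nu.
\end{equation*}
Consequently $D^I\exp(\theta^JS^J)=\exp(\theta^JS^J)S^I$. Applying
$\exp(\theta^JS^J)$ to our functions gives superfields which obey (\ref{free})
and (\ref{ode}), with $D^I$ acting as in (\ref{S}).

Along any curve with tangent (\ref{tan}) we have
$f\partial\phi=\phi'-\Gamma_{\vartheta'}\nu$ and
$f\partial\nu=\nu'-\Gamma_{\vartheta'}\partial\phi$. Substituting these into
(\ref{ode})-(\ref{S}) gives
\begin{equation}
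\begin{gathered}
r'=ft+\vartheta'^I\ell^I,\qquad
\ell'^J=\vartheta'^I(t\delta^{IJ}+n^{IJ})-\phi'\Gamma^J\nu,\\
t'=\nu\nu'-f^{-1}(\phi'-\Gamma_{\vartheta'}\nu)^2.
\end{gathered}
\label{curve}
\end{equation}
The given data on the axis define functions $\bar r,\bar\phi,\bar\nu$ of $y^+$
by
\begin{equation*}
\bar r=-1/\alpha,\qquad \m Y(\bar\phi')=\m P_+/\sqrt\alpha,\qquad
\bar\nu=\chi_+/\sqrt\alpha.
\end{equation*}
We want a curve along which
\begin{equation}
\phi=\bar\phi,\qquad \nu=f^{-1/2}\bar\nu,\qquad r=\bar r,\qquad \ell=0,\qquad
t=\bar r'/f.
\label{want}
\end{equation}
Put $\vartheta'=f^{1/2}\psi$ and use $\bar\nu\bar\nu=0$. Then (\ref{want})
satisfies (\ref{curve}) precisely when
\begin{equation}
\begin{gathered}
\psi^I\left[\bar r'\delta^{IJ}+n^{IJ}(\bar\nu)\right]=\bar\phi'\Gamma^J\bar\nu,\\
\bar r'f'/f=\bar r''+(\bar\phi'-\Gamma_\psi\bar\nu)^2-\bar\nu\bar\nu'.
\end{gathered}
\label{con}
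\end{equation}
Since $\bar r'$ is invertible, the first equation gives $\psi$ algebraically and
the second gives $f$ by a quadrature. (They have the structure of the
constraints for the gravitino and the conformal factor \cite{NS1}.) We take
$f(0)=1$ and integrate $\vartheta'=f^{1/2}\psi$ and
$x'=f+\vartheta'^I\vartheta^I$ from $x=\vartheta=0$.

The values of the superfields $\phi,\nu$ on this curve are obtained from their
$\theta=0$ components by an ordinary change of variable and an operator which is
unity plus a nilpotent differential operator. This map is invertible, so the
first two conditions (\ref{want}) can be met. We then solve (\ref{ode}) with the
initial values prescribed by (\ref{want}). The other three conditions hold along
the whole curve by uniqueness for the ordinary differential equations
(\ref{curve}).

We now have a self-consistent connection $u_0\bxi_0+u_0^2\bmu_0$ in the variables
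$z_+$. On the curve $\lambda_+=0$, and the connection restricts to
\begin{equation*}
u_0\sqrt{\alpha_0}\,\m Y(\phi')+u_0^2f\alpha_0\m N(\nu)
=u_0\m P_++u_0^2\m N_+,
\end{equation*}
which is (\ref{nic}) on the axis. Let $\hm F_+(z_+)$ be its wave function, equal
to $\m I$ at the origin. The other axis gives $\hm F_-(z_-)$.

\textit{Joining the two axes.} Fix a point $z$. Let $I_+$ and $I_-$ be the real
segments swept by the bodies of $a$ and $-b$ between the origin and $z$. They are
disjoint because $\alpha>0$. Their preimages on the sphere of $u=u(z)$ are two
arcs, $J_+$ passing through $\infty$ and $J_-$ passing through $0$. At a point
$z_1$ of the rectangle spanned by the origin and $z$,
\begin{equation}
u(z_1)=u\left[\frac{(w+b_1)(w-a)}{(w+b)(w-a_1)}\right]^{1/2}.
\label{u1}
\end{equation}
The root is single-valued for $w$ outside $I_+\cup I_-$ and is taken equal to $1$
at $w=\infty$. Hence $\hm F_\pm$ are $E_8$-valued functions of $u$, holomorphic
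outside $J_+\cup J_-$. They are also \textit{admissible}, by which we mean that
$\overline{\hm F(\bar u)}=\hm F(u)$ and that $u\to-u$ acts on them as the
automorphism $\m X\to\m X$, $\m Y\to-\m Y$. We seek admissible $\hm K_\pm$ with
\begin{equation}
\hm F_+\hm K_+=\hm F_-\hm K_-\equiv\hm V,\qquad
\hm K_\pm\ \text{holomorphic outside}\ J_\mp.
\label{RH}
\end{equation}
By Liouville's theorem such a pair is unique up to a common right factor
independent of $u$, that is up to a local $SO(16)$ rotation.

On $\Sigma$ the given solution supplies a factorization. Let $\hm V$ solve
(\ref{nic}) with $\hm V=\m I$ at the origin. Then
$\hm K_+=\hm F_+^{-1}\hm V$ is the transport along $y^-$ at fixed $y^+$. It
involves only $1/u(z_1)$ with $a_1=a$, which by (\ref{u1}) is holomorphic outside
$J_-$. The same argument applies to $\hm K_-$. In particular (\ref{RH}) is solved
for the bodies.

The rest is done by induction on the degree in all the odd generators, including
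the $\theta$'s. Suppose (\ref{RH}) holds below degree $k\ge1$. Then
\begin{equation*}
\hm K_-^{-1}\hm F_-^{-1}\hm F_+\hm K_+=\m I+\hm\Delta+\dots,
\end{equation*}
where $\hm\Delta$ has degree $k$, lies in the Lie algebra and is holomorphic
outside $J_+\cup J_-$. Cauchy's formula gives a unique splitting
$\hm\Delta=\hm\Delta_--\hm\Delta_+$, with $\hm\Delta_\pm$ holomorphic outside
$J_\mp$ and $\hm\Delta_+(\infty)=0$. Both parts are admissible by uniqueness, and
they depend smoothly on $z$. Replacing $\hm K_\pm$ by
$\hm K_\pm\exp\hm\Delta_\pm$ removes the error of degree $k$. The process ends
after finitely many steps.

It remains to show that $\hm V$ satisfies (\ref{lax}). All derivatives are taken
at fixed $w$. Since $D_+\hm F_-=0$,
\begin{equation}
\hm V^{-1}D_+\hm V=\hm K_-^{-1}D_+\hm K_-
=\hm K_+^{-1}(u_0\bxi_0+u_0^2\bmu_0)\hm K_++\hm K_+^{-1}D_+\hm K_+.
\label{two}
\end{equation}
The middle expression is holomorphic outside $J_+$. At $u=0$, where $D_+u$
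vanishes, it equals $\m h_-^{-1}D_+\m h_-$ with $\m h_-=\hm K_-(0)$. The last
expression is holomorphic outside $J_-$ except for a pole at infinity. So
(\ref{two}) is a polynomial in $u$. Near infinity admissibility and (\ref{u})
give
\begin{gather*}
\hm K_+=\left[\m I+u^{-1}\m Y(\kappa)+O(u^{-2})\right]\m h_+,\\
u_0=\sqrt{\alpha_0/\alpha}\;u+O(u^{-1}),\qquad
u_0^2\bmu_0=u^2\m X(\lambda_+,e)+O(1),
\end{gather*}
which defines $\m h_+=\hm K_+(\infty)$ and $\kappa$. Both $\m h_\pm$ lie in
$Spin(16)/\mathbb Z_2$, and we lift them to $Spin(16)$ continuously from the
origin. Recall that $D_+u=\frac12(u^3-u)\lambda_e$. The polar part of
(\ref{two}), apart from conjugation by $\m h_+$, is then
\begin{equation*}
u^2\m X(\lambda_+,e)+u\left(\sqrt{\alpha_0/\alpha}\;\m Y(\Gamma_e\Omega_0)
+[\m X(\lambda_+,e),\m Y(\kappa)]-\tfrac12\lambda_e\m Y(\kappa)\right).
\end{equation*}
By (\ref{I2}) the terms with $\lambda_e$ cancel again. We arrive exactly at
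(\ref{lax})-(\ref{ximu}), with
\begin{equation}
\Omega_+=\sqrt{\alpha_0/\alpha}\;\Omega_0-\tfrac12\Gamma_{\lambda_+}\kappa.
\label{Om}
\end{equation}
The other sign is treated in the same way. Thus $\hm V$ solves the linear system,
and (\ref{s1})-(\ref{s2}) hold.

By uniqueness of the factorization, $\hm V$ coincides on $\Sigma$ with the given
wave function after a local rotation, so the scalars are the given ones. For the
fermions, (\ref{phys}) and (\ref{Om}) give
\begin{equation}
\begin{split}
\chi_+(y^+,y^-)&=\sqrt{\alpha(y^+,0)/\alpha}\;\,
\hm K_+(\infty)^{-1}\chi_+(y^+,0),\\
\chi_-(y^+,y^-)&=\sqrt{\alpha(0,y^-)/\alpha}\;\,
\hm K_-(0)^{-1}\chi_-(0,y^-).
\end{split}
\label{chi}
\end{equation}
By a) these fields satisfy (\ref{dir}) with the given connection $\m C_\pm$, and
they have the given values on the axes. Hence they are the given fermions. This
proves the first part of b). The extension to superspace is not unique, since
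superconformal changes of $z_\pm$ act on it, and we do not classify the
extensions.

The construction of $\hm V$ used only the data on the two axes and the
factorization of the bodies. It therefore applies to arbitrary Grassmann-valued
data $(a,\m P_+,\chi_+)$ and $(b,\m P_-,\chi_-)$ whose body belongs to a bosonic
solution on the rectangle. By a) it yields a solution of
(\ref{bos})-(\ref{dir}). This solution has the prescribed data, because on the
axis $y^-=0$ one can take $\hm K_+=\m I$, $\hm K_-=\hm F_+$, and similarly on the
other axis. It is unique up to local rotations because the factorization is.

If the bosonic wave function is known, each Grassmann degree of $\hm F_\pm$ is
found by variation of constants, and each degree of $\hm K_\pm$ by Cauchy
integrals. The scalars then follow from (\ref{RH}) at $u=1$ and the fermions from
(\ref{chi}). This proves the second part of b). In particular, on a solitonic
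background whose wave function is known from the dressing method \cite{BZ}, one
obtains the solutions with $256$ arbitrary fermionic profiles, including their
full reaction on the scalars.

\section{Appendix}

We use the conventions of \cite{B2}. The matrices $\Gamma^I$ are real and
symmetric, exchange $128_s$ with $128_c$, and obey
$\Gamma^I\Gamma^J=\delta^{IJ}+\Gamma^{IJ}$. Adjacent spinors are contracted. The
commutators are
\begin{gather*}
[\m X^{IJ},\m X^{KL}]=\delta^{IL}\m X^{JK}+\delta^{JK}\m X^{IL}
-\delta^{IK}\m X^{JL}-\delta^{JL}\m X^{IK},\\
[\m X^{IJ},\m Y^A]=-\tfrac12\Gamma^{IJ}_{AB}\m Y^B,\qquad
[\m Y^A,\m Y^B]=\tfrac14\Gamma^{IJ}_{AB}\m X^{IJ}.
\end{gather*}

Since the $\lambda^I$ anticommute,
\begin{equation*}
\bmu^2=\tfrac12\lambda^I\lambda^Ke^Je^L[\m X^{IJ},\m X^{KL}]
=\tfrac12\left[-\lambda_e\bmu-\lambda_e\bmu-e^2\m X(\lambda,\lambda)\right],
\end{equation*}
which is (\ref{I1}). Next,
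$[\bmu,\m Y(p)\}=\frac12\m Y(\lambda^Ie^J\Gamma^{IJ}p)$, and (\ref{I2}) follows
from $\Gamma^{IJ}=\delta^{IJ}-\Gamma^J\Gamma^I=\Gamma^I\Gamma^J-\delta^{IJ}$.
Finally,
\begin{gather*}
\bxi^2=\tfrac18(\Omega\,\Gamma_e\Gamma^{KL}\Gamma_e\,\Omega)\,\m X^{KL},\\
\Gamma_e\Gamma^{KL}\Gamma_e=e^2\Gamma^{KL}
+2(e^K\Gamma^L-e^L\Gamma^K)\Gamma_e.
\end{gather*}
With $\Omega\,\Gamma^L\Gamma_e\Omega=2(ne)^L$ this gives (\ref{I3}).

The covariant matter equations are equations (8) and (11) of \cite{N1}, with the
coefficient corrected in \cite{NW} and the cubic term arranged as explained in
\cite{B2}:
\begin{gather*}
\alpha^{-1}\nabla^\mu(\alpha p_\mu)
=\tfrac i8\,\Gamma^{IJ}p_\mu\,(\bar\chi\gamma^\mu\Gamma^{IJ}\chi),\\
-i\alpha^{-1/2}\gamma^\mu\nabla_\mu(\sqrt\alpha\,\chi)
=\tfrac1{16}\,\gamma^\mu\Gamma^{IJ}\chi\,(\bar\chi\gamma_\mu\Gamma^{IJ}\chi).
\end{gather*}
Here $\m P_\mu=\m Y(p_\mu)$, the derivative $\nabla_\mu$ contains the connection
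$\m Q_\mu$, and $\chi$ lies in $128_c$. With
$\m N_\mu=\frac i8(\bar\chi\gamma_\mu\Gamma^{IJ}\chi)\m X^{IJ}$ they become
\begin{equation*}
\nabla^\mu(\alpha\m P_\mu)=2\alpha[\m N^\mu,\m P_\mu],\qquad
\gamma^\mu(\nabla_\mu-\m N_\mu)\sqrt\alpha\,\chi=0.
\end{equation*}
Take $\gamma^0=\sigma_2$, $\gamma^1=i\sigma_3$, $\bar\chi=\chi^T\gamma^0$ and
$y^\pm=(y^0\pm y^1)/2$. Then $\gamma^0\gamma^1=-\sigma_1$, and the combinations
$\chi_\pm=e^{i\pi/4}(\chi_1\pm\chi_2)$ satisfy (\ref{bos})-(\ref{N}). The phase
makes their bilinears real, so $\chi_\pm$ can be treated as elements of a real
Grassmann algebra.

\end{document}
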